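\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\fn}{F_n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ep}{\varepsilon}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem*{lemma*}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A weighted form of the Tiling Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Tiling Conjecture of Kim and Wilton asserts that every minimal diskbusting word in a free group is polygonal. We show that this conjecture about single words is equivalent to a much more rigid statement about lists of words, in which the degree of the surface over each word is prescribed in advance. We then prove the rigid statement for positive words whenever the prescribed degrees give all generators the same frequency. The proof uses a fixed point argument on a convex set of stable quadratic forms. The conjecture itself is not settled here.
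\end{abstract}

\maketitle

\section{Introduction}

Surface subgroups of doubles of free groups are by now well understood. Let $U$ be a list of cyclically reduced words in $\fn$, with $n\geq 2$. The list is \emph{minimal} if no automorphism shortens its total cyclic length, and \emph{diskbusting} if there is no nontrivial free product decomposition of $\fn$ in which each word is conjugate into a factor. Wilton~\cite{W} proved that a one-ended hyperbolic double of $\fn$ contains a surface group. Earlier, Kim and Wilton~\cite{KW} had proposed a more explicit source of such subgroups. They call $U$ \emph{polygonal} if polygons whose boundaries read powers of the words can be glued into a closed surface whose $1$-skeleton immerses in the rose and has a vertex of valence at least three. Their \emph{Tiling Conjecture} is that every minimal diskbusting word is polygonal.

Less is known about this conjecture. Wilton's surfaces need not have immersed $1$-skeleta. Kim and Oum~\cite{KO} extended the conjecture to lists, translated it into a question about cycles in Whitehead graphs, and proved it in rank two and for \emph{regular} lists, in which all generators occur equally often. They also considered a strong form, in which the surface has the same degree over every word. Lists of short words are studied in~\cite{LT}.

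This paper does not prove or disprove the Tiling Conjecture. It determines how much the conjecture contains, and proves a new case of the resulting statement. Give each word of $U$ a positive integer weight, and ask for a surface whose degrees over the words are proportional to the weights. It does not suffice to repeat the words and apply the strong form, since two copies of a word may be glued to each other and contribute nothing. There is one evident necessary condition: no word may have more than half the weighted frequency of a generator occurring in it. We call weights with this property \emph{admissible}. The \emph{weighted form} of the conjecture says that the surface exists whenever $U$ is diskbusting, the weights are admissible, and the weighted length of $U$ is minimal. It is an analogue, with matching conditions at the vertices, of Seymour's theorem on sums of circuits~\cite{Se}. We prove the following.

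\begin{theorem*}
Taken over all ranks, the Tiling Conjecture for single words, the Tiling Conjecture for lists, its strong form and its weighted form are equivalent.
\end{theorem*}

In particular, a counterexample to the weighted form would yield a minimal diskbusting word that is not polygonal. The method of Kim and Oum does not reach the weighted form even when all generators have the same weighted frequency. They take the symmetric difference of two independent random perfect matchings. An edge that lies in each matching with probability $p$ is then covered with probability $2p(1-p)$, which is not proportional to $p$. We replace independence by a fixed point argument and obtain the following.

\begin{theorem*}
The weighted form holds for every list of positive words with admissible weights for which all generators have the same weighted frequency. In this case neither minimality nor the diskbusting hypothesis is needed.
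\end{theorem*}

The fixed point equations are those of belief propagation, or of boundary laws on a tree~\cite{Z}. The use of stable polynomials to control such equations on bipartite structures is close in spirit to work of Anari and Oveis Gharan~\cite{AO} and of Straszak and Vishnoi~\cite{SV}.

Section~\ref{S:graphs} recalls the graph-theoretic formulation of polygonality. Section~\ref{S:weights} states the four conjectures precisely and proves the easy implications. In Section~\ref{S:reduction} we encode a weighted list in a single word, which completes the proof of the first theorem. Section~\ref{S:stable} studies stable forms at one vertex, and Section~\ref{S:fixed} proves the second theorem.

\section{Whitehead graphs}\label{S:graphs}

We follow~\cite[Section 3]{KO}. Graphs are finite and may have parallel edges, but no loops. A \emph{cycle} is a connected $2$-regular subgraph, and a cycle with two edges is a \emph{bigon}. We write $\delta(v)$ for the set of edges at a vertex $v$.

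A \emph{Whitehead graph} is a graph $G$ with a fixed point free involution $v\mapsto v^{-1}$ of its vertices, together with bijections $\sigma_v:\delta(v)\to\delta(v^{-1})$ satisfying $\sigma_{v^{-1}}=\sigma_v^{-1}$. These are the \emph{connecting maps}. The Whitehead graph $W(U)$ of a list $U$ has the generators and their inverses as vertices. It has an edge from $a$ to $b^{-1}$ for each cyclic subword $ab$, and its connecting maps pass from one such subword to the next. Every Whitehead graph arises from a list. The words are recovered by alternately crossing an edge and applying a connecting map.

Let $\lambda(u,v)$ be the least size of an edge cut separating $u$ from $v$. We call $G$ \emph{well-connected} if $\lambda(v,v^{-1})=\deg(v)$ for every $v$.

\begin{definition}
A \emph{cycle weighting} is a function $x$ from the cycles of $G$ to $[0,\infty)$. Let $x(e)$ be the total weight of the cycles containing the edge $e$. For distinct $e,f\in\delta(v)$, let $x_v(e,f)$ be the total weight of the cycles containing both. The weighting is \emph{balanced} if
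\[
x_v(e,f)=x_{v^{-1}}(\sigma_ve,\sigma_vf)
\]
for all $v,e,f$. It is \emph{nondegenerate} if it is positive on some cycle that is not a bigon.
\end{definition}

Since $x(e)=\sum_f x_v(e,f)$, a balanced weighting takes the same value on all edges belonging to one word. The conditions we impose on weightings are rational and linear, so a real solution gives a rational one, and then an integral one after scaling. We use the following two facts as stated in~\cite[Section 3]{KO}. The first is due to Whitehead, Berge, Stong and Stallings, and the second to Kim and Oum.

\begin{lemma*}
Let $U$ be a list of cyclically reduced words in $\fn$, with $n\geq2$.
\begin{enumerate}
\item $U$ is minimal and diskbusting if and only if $W(U)$ is connected and well-connected.
\item $U$ is polygonal if and only if $W(U)$ has a nondegenerate balanced cycle weighting.
\end{enumerate}
\end{lemma*}

In the construction behind (2), the cycles become the vertex links of the surface. Thus $x(e)$ is proportional to the degree of the surface over the word containing $e$.

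Call a list \emph{independent} if its words are not proper powers and no word is conjugate to another one or to the inverse of another one.

\begin{lemma}\label{L:bigons}
If $U$ is independent, then every nonzero balanced cycle weighting of $W(U)$ is nondegenerate.
\end{lemma}

\begin{proof}
Suppose that only bigons have positive weight, and let $\{e,f\}$ be such a bigon, with an endpoint $v$. By balance, $\{\sigma_ve,\sigma_vf\}$ is again a bigon of positive weight. Pass to its other endpoint and repeat. We find that the infinite words read from $e$ and from $f$ are the same. No nontrivial element of $\fn$ is conjugate to its inverse, so in an independent list this infinite word determines the starting position. Hence $e=f$, a contradiction.
\end{proof}

\section{Weights}\label{S:weights}

A \emph{weighted Whitehead graph} is a Whitehead graph with positive integer edge weights $m(e)$ that are preserved by the connecting maps. Equivalently, each word has a weight. In any weighted graph, degrees and the numbers $\lambda(u,v)$ are computed with weights. The weights are \emph{admissible} if $2m(e)\leq\deg(v)$ whenever $e\in\delta(v)$. A \emph{tiling} of $(G,m)$ is a balanced cycle weighting with $x(e)=m(e)$ for every edge. A cycle through $v$ uses two different edges at $v$, so admissibility is necessary for a tiling to exist.

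\begin{theorem}\label{T:equivalence}
The following statements are equivalent, where $n$ ranges over all integers greater than one.
\begin{itemize}
\item[(a)] Every minimal diskbusting word in $\fn$ is polygonal.
\item[(b)] Every minimal diskbusting list in $\fn$ is polygonal.
\item[(c)] For every minimal diskbusting list $U$ in $\fn$, the graph $W(U)$ has a nondegenerate balanced cycle weighting with $x(e)=1$ for all $e$.
\item[(d)] Every connected, well-connected, admissibly weighted Whitehead graph with $2n$ vertices has a tiling.
\end{itemize}
\end{theorem}

Clearly (c) implies (b), and (b) implies (a). We prove here that (d) implies (c). The remaining implication occupies Section~\ref{S:reduction}.

\begin{proposition}\label{P:easy}
Statement (d) implies statement (c).
\end{proposition}

\begin{proof}
Let $U$ be minimal and diskbusting. Up to conjugation and inversion, its words are positive powers of the words of an independent list $U_0$. Weight each word of $U_0$ by the sum of the exponents with which it occurs, and put $G=W(U_0)$. Then $W(U)$ is obtained from $G$ by replacing each edge $e$ with $m(e)$ parallel copies, and its connecting maps cover those of $G$. So $(G,m)$ is connected and well-connected.

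Suppose that an edge $e=uv$ has $2m(e)>\deg(u)$. If $v\neq u^{-1}$, then the cut around $\{u,v\}$ separates $v$ from $v^{-1}$ and has weight at most
\[
\deg(u)+\deg(v)-2m(e)<\deg(v),
\]
which is impossible. So $v=u^{-1}$. Both $e$ and $\sigma_ue$ carry more than half the degree of $u^{-1}$, so they are equal, and $e$ is the only edge of its word.

Lower the weight of $e$ to $r=\deg(u)-m(e)$, which is positive by connectivity. The graph remains well-connected. For the pair $u,u^{-1}$, the degree and every separating cut drop by the same amount. For any other pair, consider a separating cut that contains $e$. Moving $u$ to the other side does not increase its new weight, and produces a separating cut that avoids $e$ and therefore has its old weight. After doing this for each offending edge, we have admissible weights $m'$.

By (d), $(G,m')$ has a tiling, which is nondegenerate by Lemma~\ref{L:bigons}. Lift it to $W(U)$ by distributing the weight of each cycle equally among its lifts. The result is balanced and nondegenerate, and it gives each copy of $e$ the value $m'(e)/m(e)$. If this is less than one, then $e$ is a lowered edge and has at least two copies, which the connecting map permutes. Make up the difference by giving equal additional weights to all bigons formed by these copies. This preserves balance.
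\end{proof}

We will also need a consequence of the hypotheses in (d). Say that a weighted graph satisfies the \emph{cut condition} if every cut containing an edge $e$ has weight at least $2m(e)$. Equivalently, the ends of each edge $e$ are joined by a flow of value $m(e)$ that avoids $e$. This is the hypothesis of Seymour's theorem~\cite{Se}.

\begin{lemma}\label{L:cut}
A well-connected, admissibly weighted Whitehead graph satisfies the cut condition.
\end{lemma}

\begin{proof}
Let $e=uv$, and let $X$ be a set of vertices with $u\in X$ and $v\notin X$, whose boundary has weight $c$. If $u^{-1}\notin X$, then $c\geq\deg(u)\geq 2m(e)$. Otherwise, let $s\geq m(e)$ be the weight of the edges from $u$ to the complement of $X$. The boundary of $X-\{u\}$ separates $u$ from $u^{-1}$ and has weight $c+\deg(u)-2s$. This is at least $\deg(u)$, so $c\geq 2s\geq 2m(e)$.
\end{proof}

\section{Reduction to a single word}\label{S:reduction}

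Fix $(G,m)$ as in (d). We would like to replace each edge $e$ by $m(e)$ parallel edges and apply (a). The obstacle is that an unknown part of the resulting weighting is spent on bigons among the parallel edges. We build a word containing copies of $G$ at many scales, in such a way that in one of the copies nearly the same proportion is lost on every edge.

\subsection*{Three operations}
We modify weighted graphs as follows.
\begin{enumerate}
\item \emph{Subdivision.} Replace an edge by a path of two edges, each of the same weight as the original.
\item \emph{Fanning.} Replace an edge $uv$ of weight $kc$ by two \emph{outer} edges $us$ and $s'v$ of weight $kc$, and $k$ parallel \emph{inner} edges $ss'$ of weight $c$. Here $s$ and $s'$ are new vertices.
\item \emph{Splicing.} Given edges $uv$ and $u'v'$ of equal weight in two disjoint graphs, replace them by edges $uu'$ and $vv'$ of that weight.
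\end{enumerate}
In each case two new edges, namely the halves, the outer edges or the splicing edges, form a cut. We call them \emph{pieces} of the replaced edge or edges. A piece of a piece is again called a piece.

\begin{lemma}\label{L:operations}
Applied to connected graphs satisfying the cut condition, these operations produce a connected graph satisfying the cut condition. They preserve the degrees of old vertices, and do not decrease $\lambda$ between two vertices of the same old graph. After fanning, $\lambda(s,s')=\deg(s)=\deg(s')$.
\end{lemma}

\begin{proof}
From the point of view of an old graph, one edge $e$ has been replaced by a network that carries a flow of value $m(e)$ between its ends. For splicing, this is the cut condition in the other graph. So all old flows can be rerouted, which proves the claim about $\lambda$ and the cut condition for old edges. For a new edge, combine a flow through the rest of this network with an old flow avoiding $e$. Finally, $s$ and $s'$ are joined by a flow of value $kc$ along the inner edges, and by another of the same value through the rest of the graph.
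\end{proof}

We will pair the vertices of the graphs we construct. The two vertices created by fanning are always paired with each other.

To \emph{equate} two edges of weight $c$ means to subdivide them at new vertices $t$ and $t^{-1}$, which are paired with each other. We do this only in connected graphs that satisfy the cut condition and have all weights at least $c$. Every cut in such a graph has weight at least $2c$, so $\lambda(t,t^{-1})=\deg(t)$. To equate a family of edges, we equate pieces of consecutive members.

\subsection*{The construction}
Let $0<\ep<1$, and choose $J$ with $(1-\ep)^{J+1}<1/2$. Let $M$ be a common multiple of the weights of $G$.

A \emph{copy of level $j$} begins as $G$ with all weights multiplied by $M^j$, and with its original pairing. We fan each edge $e$ into $m(e)$ inner edges of weight $M^j$. These are the \emph{unit edges} of the copy, and we equate all of them.

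A \emph{grid of size $c$} begins with four vertices $s_1,s_1',s_2,s_2'$. It has $c$ parallel edges $s_1s_1'$ of weight $c$, called \emph{rows}, and $c$ parallel edges $s_2s_2'$ of weight $c$, called \emph{columns}. It also has edges $s_1's_2$ and $s_2's_1$ of weight $c^2$. This graph satisfies the cut condition, and $\lambda=2c^2$ for any two of its four vertices. We pair $s_1$ with $s_2$ and $s_1'$ with $s_2'$. We then equate all the rows and columns.

Start with one copy of level $0$, and proceed as follows for each copy $K$ and each edge $e$ of $G$. Let $j$ be the level of $K$.
\begin{itemize}
\item If $j<J$, take a new copy $K_e$ of level $j+1$. Fan a piece of one of its unit edges into inner edges of weight $m(e)M^j$, and equate these inner edges. Splice a piece of one of them with a piece of the edge $e$ of $K$.
\item If $j=J$, take a new grid of size $m(e)M^J$. Splice a piece of one of its rows with a piece of the edge $e$ of $K$.
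\end{itemize}
Each copy and grid is fully prepared before it is spliced, and the splicings follow a finite tree. Let $H$ be the resulting graph. By Lemmas~\ref{L:cut} and~\ref{L:operations}, $H$ is connected, satisfies the cut condition, and has $\lambda(v,v^{-1})=\deg(v)$ for every vertex $v$.

Let $\widehat H$ be the unweighted graph obtained by replacing each edge of $H$ of weight $c$ by a \emph{bundle} of $c$ parallel \emph{strands}. We give it the following connecting maps.
\begin{itemize}
\item At an original vertex $v$ of a copy, the bundle corresponding to $e$ goes to the bundle corresponding to $\sigma_ve$.
\item At an equating vertex $t$, the two bundles at $t$ go to the two bundles at $t^{-1}$.
\item In a grid, the $i$th strand of the $k$th row at $s_1$ goes to the $k$th strand of the $i$th column at $s_2$. The remaining bundle at $s_1$ goes to the remaining bundle at $s_2$.
\end{itemize}
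All choices not specified here are arbitrary. Then $\widehat H$ is a connected, well-connected Whitehead graph, and it is $2$-edge-connected.

\begin{lemma}\label{L:single}
If (a) holds, then $\widehat H$ has a balanced cycle weighting in which every strand has value $1$.
\end{lemma}

\begin{proof}
If two strands belong to different words, subdivide them at a new pair of inverse vertices and choose either connecting map. This merges the two words into one. The graph remains well-connected, because it is $2$-edge-connected. After finitely many such steps we have the Whitehead graph of a single minimal diskbusting word.

By (a), this graph has a nonzero balanced cycle weighting. It takes the same value on all edges, since they belong to one word. Normalize this value to $1$, and suppress the new vertices.
\end{proof}

\subsection*{Efficiency}
Fix a weighting $x$ as in Lemma~\ref{L:single}. The \emph{flux} of an edge of $H$ is the total weight of the cycles containing exactly one strand of its bundle. Its \emph{efficiency} $\eta$ is its flux divided by its weight, so $0\leq\eta\leq1$.

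Two edges that form a cut have the same flux, since a cycle meets a cut in an even number of strands and meets a bundle in at most two. Each operation attaches new material within a single edge. Hence a two-edge cut persists through later operations, with its edges replaced by pieces. It follows that all pieces of an edge have the same flux. We may therefore speak of the efficiency of any edge that occurred during the construction.

\begin{lemma}\label{L:efficiency}
The efficiencies satisfy the following.
\begin{enumerate}
\item Equated edges have the same efficiency, and so do spliced edges.
\item The efficiency of a fanned edge is at most the average efficiency of its inner edges.
\item The rows and columns of a grid have efficiency at least $1/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The flux of an edge subdivided at $t$ is the weight of the cycles that use one strand from each of the two bundles at $t$. By balance this equals the corresponding quantity at $t^{-1}$. Spliced edges have a piece in common. This proves (1).

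For (2), a cycle using exactly one strand of the outer bundle at $s$ uses exactly one strand of some inner bundle at $s$. So the outer flux is at most the sum of the inner fluxes.

For (3), use the connecting map to arrange the $c^2$ row strands at $s_1$ in a square array. By balance, the flux of a column can be computed at $s_1$, as the weight of the cycles using exactly one strand in the corresponding column of this array. Consider a cycle through a strand $\ell$ of the array. Its other strand at $s_1$ cannot lie in both the row and the column of $\ell$. So $\ell$ is the only strand of the cycle in its row, or the only one in its column. Summing over $\ell$ and over cycles, the fluxes of the rows and columns add up to at least $c^2$. By (1), this sum equals $2c^2\eta$, where $\eta$ is their common efficiency.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:equivalence}]
By Proposition~\ref{P:easy}, it remains to show that (a) implies (d). For a copy $K$, let $\eta_K$ be the common efficiency of its unit edges, and let $\eta_K(e)$ be the efficiency of its edge $e$. Lemma~\ref{L:efficiency} gives
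\[
\eta_K\geq\eta_K(e)\geq
\begin{cases}
\eta_{K_e} & \text{if $K$ has level less than $J$,}\\
1/2 & \text{if $K$ has level $J$.}
\end{cases}
\]
In particular, every $\eta_K$ is positive.

Suppose that every copy $K$ had an edge with $\eta_K(e)<(1-\ep)\eta_K$. Starting at level $0$ and passing repeatedly from $K$ to $K_e$, we would reach an edge at level $J$ with efficiency less than $(1-\ep)^{J+1}<1/2$. This is impossible. So there is a copy $K$, of some level $j$, such that
\begin{equation}\label{E:good}
(1-\ep)\eta_K\leq\eta_K(e)\leq\eta_K\qquad\text{for every edge $e$ of $G$.}
\end{equation}

From the point of view of $K$, the graph $\widehat H$ is obtained from $G$ by replacing the edges with networks that have disjoint interiors. The network replacing $e$ is attached to each endpoint of $e$ by a single bundle, which comes from a piece of $e$. A cycle of $\widehat H$ either stays in one network, or passes from end to end through the networks along a cycle of $G$. Discard the cycles of the first kind, and project the others to $G$. This gives a cycle weighting $y$ of $G$ with
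\[
y(e)=\eta_K(e)\,m(e)M^j.
\]
For distinct $e,f\in\delta(v)$, the number $y_v(e,f)$ is the sum of $x_v(\ell,\ell')$ over the strands $\ell$ and $\ell'$ in the two corresponding bundles. The connecting map at $v$ respects bundles, so $y$ is balanced.

Divide $y$ by $\eta_KM^j$. By~\eqref{E:good}, we obtain a balanced weighting of $G$ with
\[
(1-\ep)m(e)\leq y(e)\leq m(e)
\]
for every $e$. These weightings lie in a compact set. As $\ep\to0$, any limit point is a tiling of $(G,m)$.
\end{proof}

\section{Stable forms at a vertex}\label{S:stable}

We now turn to the second theorem of the introduction. From here on, $(G,m)$ is admissibly weighted and all its vertices have the same degree. We rescale the weights so that
\[
\deg(v)=2\quad\text{for all $v$},\qquad 0<m(e)\leq1\quad\text{for all $e$}.
\]

Let $T_v$ be the set of probability distributions on the two-element subsets of $\delta(v)$ that contain each edge $e$ with probability $m(e)$. We identify a nonnegative function $L$ on these subsets with a symmetric matrix with zero diagonal, and with the quadratic form
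\[
L(z)=\sum_{\{e,f\}}L(e,f)z_ez_f.
\]
The entrywise product of two such functions is written $L\circ L'$.

A real polynomial is \emph{stable} if it does not vanish when all its variables have positive imaginary part. We allow the zero polynomial to count as stable. We use the following known facts.
\begin{enumerate}
\item[(S1)] Stability is preserved by products, by positive rescaling of variables, by setting variables equal to zero, and by limits in bounded degree. See~\cite{Wa}.
\item[(S2)] If $p$ and $q$ are real stable polynomials, then $q(-\partial)p$ is stable. This is a result of Lieb and Sokal; see~\cite{BB,Wa}. If $q$ is homogeneous, it follows that $q(\partial)p$ is stable.
\item[(S3)] A nonzero quadratic form with nonnegative coefficients is stable if and only if its matrix has exactly one positive eigenvalue~\cite[Theorem 5.3]{COSW}.
\end{enumerate}

\begin{definition}
Let $\LL_v$ be the set of stable members of $T_v$.
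\end{definition}

\begin{lemma}\label{L:convex}
The set $\LL_v$ is nonempty, compact and convex. For each $L\in\LL_v$ there is a partition of $\delta(v)$, into parts of weight at most $1$, such that $L(e,f)>0$ exactly when $e$ and $f$ lie in different parts. If $m(e)<1$ for all $e\in\delta(v)$, then some member of $\LL_v$ is positive on all pairs. Otherwise $T_v$ is a single point.
\end{lemma}

\begin{proof}
Regard $m$ as a vector in $\R^{\delta(v)}$. For $L\in T_v$ we have $L\mathbf 1=m$ and $\mathbf 1^{T}L\mathbf 1=2$. By (S3), $L$ is therefore stable exactly when it is negative semidefinite on $m^\perp$. This is a closed convex condition.

The matrix $\frac12mm^T-L$ annihilates $\mathbf 1$, and $\R^{\delta(v)}=\R\mathbf 1\oplus m^\perp$. So the condition says that this matrix is positive semidefinite. Writing it as a Gram matrix, we see that the members of $\LL_v$ are exactly the matrices
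\[
L(e,f)=\tfrac12\,m(e)m(f)\bigl(1-\langle p_e,p_f\rangle\bigr),
\]
where the $p_e$ are unit vectors with $\sum_e m(e)p_e=0$. Such vectors exist because the numbers $m(e)$ satisfy the polygon inequality.

The required partition is given by equality of the vectors $p_e$. A part has weight at most $1$ because the weighted sum of the vectors is zero and the total weight is $2$.

If all weights are less than $1$, take the $p_e$ to be the directions of the sides of a strictly convex plane polygon with side lengths $m(e)$, for instance one inscribed in a circle. These directions are distinct. If some $m(e)=1$, then every pair in the support of a member of $T_v$ contains $e$, and the marginals determine the distribution.
\end{proof}

We next recall how to rescale a measure so that it has prescribed marginals. Let $\Omega$ be a family of subsets of a finite set $E$, and let $m\in\R^E$. Call $a:\Omega\to[0,\infty)$ \emph{feasible} if some probability distribution supported where $a>0$ contains each $e$ with probability $m(e)$. Among these distributions, let $\pi(a)$ be the unique minimizer of the relative entropy
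\[
D(\nu\|a)=\sum_S\nu(S)\log\frac{\nu(S)}{a(S)}.
\]
A \emph{rescaling} of $a$ is a function of the form $S\mapsto C\,a(S)\prod_{e\in S}y_e$, with $C$ and all $y_e$ positive.

\begin{lemma}\label{L:entropy}
The map $\pi$ is continuous on the set of feasible functions, and is unchanged by rescaling. The distribution $\pi(a)$ is a limit of rescalings of $a$. It is itself a rescaling of $a$ if some distribution with marginals $m$ has exactly the same support as $a$.
\end{lemma}

\begin{proof}
Rescaling changes $D(\nu\|a)$ by a constant on the distributions with marginals $m$, so it does not change $\pi(a)$.

The last two assertions are the standard description of this projection; see~\cite{C}. Briefly, let $P$ be the convex hull of the indicator vectors of the support of $a$. Then $\pi(a)$ is positive exactly on those sets whose vectors lie in the smallest face of $P$ containing $m$, and Lagrange multipliers show that it is a rescaling of $a$ there. Further rescaling along a functional that exposes this face sends the other values to zero. Under the last hypothesis, the face is all of $P$.

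For continuity, let $a_k\to a$ with all these functions feasible, and let $\nu$ be a limit point of $\pi(a_k)$. Lower semicontinuity of $D$ gives
\[
D(\nu\|a)\leq\limsup_k D(\pi(a_k)\|a_k)\leq\lim_k D(\pi(a)\|a_k)=D(\pi(a)\|a).
\]
So $\nu=\pi(a)$ by uniqueness.
\end{proof}

To check feasibility, we use the fact that the incidence matrix of the union of two laminar families of sets is totally unimodular~\cite{E}. Thus a bounded polytope defined by integer bounds on the sums of coordinates over the members of two laminar families has integral vertices.

\begin{lemma}\label{L:product}
If $L,L'\in\LL_v$, then $L\circ L'$ is feasible.
\end{lemma}

\begin{proof}
Consider the nonnegative vectors on $\delta(v)$ with sum $2$ whose sum on each part of each of the two partitions in Lemma~\ref{L:convex} is at most $1$. They form an integral polytope containing $m$. Its vertices are the indicator vectors of pairs separated by both partitions. On such pairs $L\circ L'$ is positive.
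\end{proof}

By Lemmas~\ref{L:entropy} and~\ref{L:product}, the formula
\[
L*L'=\pi(L\circ L')
\]
defines a continuous, commutative operation $\LL_v\times\LL_v\to T_v$. This holds on the whole compact set $\LL_v\times\LL_v$, including where the forms have zero entries, and it is what allows us to pass to a limit below.

\section{Tilings of bipartite graphs}\label{S:fixed}

A \emph{$2$-factor} is a spanning subgraph in which every vertex has exactly two edges. It is a disjoint union of cycles, possibly including bigons.

\begin{theorem}\label{T:bipartite}
Let $(G,m)$ be a bipartite, admissibly weighted Whitehead graph in which all vertices have the same weighted degree. Then $(G,m)$ has a tiling. More precisely, with the degrees normalized to $2$, there is a random $2$-factor $F$ such that
\[
\Pr(e\in F)=m(e),\qquad \Pr(e,f\in F)=\Pr(\sigma_ve,\sigma_vf\in F)
\]
for every vertex $v$ and all distinct $e,f\in\delta(v)$.
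\end{theorem}

Let $A$ and $B$ be the two sides of $G$. We identify $\delta(v)$ with $\delta(v^{-1})$ by the connecting map, so that $T_v=T_{v^{-1}}$ and $\LL_v=\LL_{v^{-1}}$. Call $v$ \emph{flexible} if all weights at $v$ are less than $1$. At any other vertex $T_v$ is a single point, so the balance condition there follows from the marginals.

Given a family $L=(L_v)\in\prod_v\LL_v$, define a function on the $2$-factors by
\[
a_L(F)=\prod_v L_v\bigl(F\cap\delta(v)\bigr).
\]

\begin{lemma}\label{L:feasible}
The function $a_L$ is feasible.
\end{lemma}

\begin{proof}
Consider the nonnegative vectors on the edges of $G$ that have sum $2$ on each $\delta(v)$, and sum at most $1$ on each part of the partition associated with each $L_v$. The sets involved at the vertices of $A$ form a laminar family, and so do those at the vertices of $B$. The polytope is therefore integral, and it contains $m$. Its vertices are the indicator vectors of $2$-factors on which $a_L$ is positive.
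\end{proof}

Let $F$ have distribution $\pi(a_L)$, and let $t_v(L)\in T_v$ be the distribution of $F\cap\delta(v)$. It depends continuously on $L$. The main point is that $t_v(L)$ factors into the form $L_v$ chosen at $v$ and a second stable form, which accounts for the rest of the graph.

\begin{proposition}\label{P:response}
Suppose that $L_v$ is positive on all pairs. Then the entrywise quotient $R_v=t_v(L)/L_v$ is feasible, the form $L_v'=\pi(R_v)$ belongs to $\LL_v$, and
\[
t_v(L)=L_v*L_v'.
\]
Moreover, $L_v'$ depends continuously on $L$, as long as $L_v$ remains positive.
\end{proposition}

\begin{proof}
By symmetry, assume that $v\in B$. For positive numbers $y_e$, let
\[
p(z)=\prod_{u\in A}L_u\bigl((y_ez_e)_{e\in\delta(u)}\bigr).
\]
Each edge has exactly one endpoint in $A$, so $p$ has degree at most one in each variable. Apply the differential operator
\[
\prod_{u\in B-\{v\}}L_u\bigl((\partial/\partial z_e)_{e\in\delta(u)}\bigr)
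\]
to $p$, and then set $z_e=0$ for every $e\notin\delta(v)$. By (S1) and (S2), the resulting polynomial $Q$ is stable.

Since $G$ is regular, $|A|=|B|$, so $Q$ is quadratic. A term survives exactly when the pairs chosen at the vertices of $A$ form a $2$-factor. Hence
\[
Q(e,f)=\sum_{F\ni e,f}\ \prod_{u\neq v}L_u\bigl(F\cap\delta(u)\bigr)\prod_{g\in F}y_g .
\]
Thus, for any rescaling of $a_L$, the induced measure on pairs at $v$ is $L_v\circ Q$ with $Q$ stable. By Lemma~\ref{L:entropy}, $\pi(a_L)$ is a limit of rescalings of $a_L$. Since $L_v$ is positive, $R_v$ is a limit of stable forms, and so is stable.

The distribution $t_v(L)$ has marginals $m$ and the same support as $R_v$. So $R_v$ is feasible, and $L_v'$ is a rescaling of $R_v$. It is therefore stable, and lies in $\LL_v$. Finally, $L_v\circ L_v'$ is a rescaling of $L_v\circ R_v=t_v(L)$, whence
\[
L_v*L_v'=\pi\bigl(t_v(L)\bigr)=t_v(L).
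\]
Continuity follows from Lemma~\ref{L:entropy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:bipartite}]
For each flexible vertex $v$, use Lemma~\ref{L:convex} to fix a positive form $L_v^0\in\LL_v$. For $0<\ep<1$, consider the compact convex set of families $L$ with
\[
L_v\in(1-\ep)\LL_v+\ep L_v^0
\]
at every flexible vertex. At the other vertices, $L_v$ is the unique point of $T_v$. Define a self-map of this set by replacing $L_v$, for each flexible $v$, with
\[
(1-\ep)L'_{v^{-1}}+\ep L_v^0.
\]
This map is well defined and continuous by Proposition~\ref{P:response}. By Brouwer's theorem it has a fixed point $L^\ep$.

Choose a sequence $\ep\to0$ along which $L^\ep$ converges, say to $L$. For a flexible vertex $v$, the fixed point equation at $v^{-1}$ shows that $(L^\ep)'_v$ converges to $L_{v^{-1}}$. Using the continuity of $t_v$ and of the operation $*$, we obtain
\[
t_v(L)=\lim_{\ep\to0}L_v^\ep*(L^\ep)'_v=L_v*L_{v^{-1}}.
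\]
The right side is symmetric in $v$ and $v^{-1}$. Hence $t_v(L)=t_{v^{-1}}(L)$ at every vertex, and a random $2$-factor $F$ with distribution $\pi(a_L)$ has the required properties.

To obtain a tiling, give each cycle the probability that it is a component of $F$, and undo the normalization of the weights.
\end{proof}

The Whitehead graph of a list of positive words is bipartite, with the generators on one side and their inverses on the other. So Theorem~\ref{T:bipartite} proves the second theorem of the introduction. Together with Lemma~\ref{L:bigons}, it gives the following description of the possible degrees.

\begin{corollary}
Let $U=(w_1,\dots,w_r)$ be an independent list of positive words in $\fn$, with $n\geq2$. Let $m_1,\dots,m_r$ be positive integers such that every generator occurs exactly $k$ times when each $w_i$ is counted $m_i$ times. There is a polygonal surface for $U$ whose degrees over the words are proportional to $(m_1,\dots,m_r)$ if and only if $2m_i\leq k$ for all $i$.
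\end{corollary}

\begin{remark}
Both hypotheses of Theorem~\ref{T:bipartite} are used in Proposition~\ref{P:response}. Bipartiteness lets us treat the vertices on one side as polynomials and those on the other as differential operators. Equality of degrees lets us work with $2$-factors. A vertex of smaller degree would sometimes have to be omitted, which would replace $L_v$ by $c+L_v$ with $c>0$. Such a polynomial need not be stable, as $1+z_1z_2$ shows. By Theorem~\ref{T:equivalence}, a proof of the Tiling Conjecture would establish the existence of tilings with these two hypotheses replaced by connectedness and well-connectedness.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AO} N. Anari and S. Oveis Gharan, \emph{A generalization of permanent inequalities and applications in counting and optimization}, Proceedings of STOC 2017.

\bibitem{BB} J. Borcea and P. Br\"and\'en, \emph{Multivariate P\'olya--Schur classification problems in the Weyl algebra}, Proc. Lond. Math. Soc. \textbf{101} (2010), 73--104.

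\bibitem{COSW} Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, \emph{Homogeneous multivariate polynomials with the half-plane property}, Adv. in Appl. Math. \textbf{32} (2004), 88--187.

\bibitem{C} I. Csisz\'ar, \emph{$I$-divergence geometry of probability distributions and minimization problems}, Ann. Probab. \textbf{3} (1975), 146--158.

\bibitem{E} J. Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, 1970, 69--87.

\bibitem{KO} S.-h. Kim and S.-i. Oum, \emph{Hyperbolic surface subgroups of one-ended doubles of free groups}, J. Topol. \textbf{7} (2014), 927--947; arXiv:1009.3820.

\bibitem{KW} S.-h. Kim and H. Wilton, \emph{Polygonal words in free groups}, Q. J. Math. \textbf{63} (2012), 399--421; arXiv:0910.4709.

\bibitem{LT} H. Le Xuan and N. H. Tran Nguyen, \emph{Surface subgroups of Baumslag doubles along short words}, arXiv:2609.21191.

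\bibitem{Se} P. D. Seymour, \emph{Sums of circuits}, Graph Theory and Related Topics, Academic Press, 1979, 341--355.

\bibitem{SV} D. Straszak and N. K. Vishnoi, \emph{Belief propagation, Bethe approximation and polynomials}, IEEE Trans. Inform. Theory \textbf{65} (2019), 4353--4363.

\bibitem{Wa} D. G. Wagner, \emph{Multivariate stable polynomials: theory and applications}, Bull. Amer. Math. Soc. \textbf{48} (2011), 53--84.

\bibitem{W} H. Wilton, \emph{Essential surfaces in graph pairs}, J. Amer. Math. Soc. \textbf{31} (2018), 893--919.

\bibitem{Z} S. Zachary, \emph{Countable state space Markov random fields and Markov chains on trees}, Ann. Probab. \textbf{11} (1983), 894--903.

\end{thebibliography}

\end{document}
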